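\documentclass{amsart}

\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{intro}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tC}{\widetilde{C}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rank}

\title[A short proof of generic Prym-Torelli]{A short proof of the generic Prym-Torelli theorem\\ for cyclic coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H40, 14H30}
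\keywords{Prym map, cyclic covering, Schiffer variation, hyperelliptic curve}

\begin{document}

\begin{abstract}
Bor\'owka and Shatsila have shown that a general \'etale cyclic covering of degree $n\geq 3$ of a curve of genus $g\geq 7$ is determined by its polarised Prym variety. We give a more elementary proof, uniform in $g$ and $n$. The key determinantal description of the bicanonical curve is checked on a single hyperelliptic curve, by working over the projective line. A count of ranks then extracts the covering from the differential of the Prym map, with no need to reconstruct the deck group.
\end{abstract}

\maketitle

\section{Introduction}

By Torelli's theorem, nothing is lost in passing from a curve to its polarised Jacobian. The Prym-Torelli problem asks whether the same is true when one passes from a covering to its polarised Prym variety. For general \'etale double coverings in genus $g\geq 7$ the answer is positive, by Friedman--Smith \cite{FS} and Kanev \cite{Kanev}; see \cite{Debarre} for an infinitesimal proof and \cite{MP} for ramified double coverings. For cyclic coverings of higher degree, Lange and Ortega \cite{LO} proved generic finiteness when $g\geq 7$, and coverings of hyperelliptic curves are treated in \cite{BNOS, Shatsila}. Generic injectivity for $g\geq 7$ was obtained recently by Bor\'owka and Shatsila \cite{BS}. The purpose of this note is to give a simpler proof of their theorem.

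To state it, let $\mathcal R_g[n]$ be the moduli space of connected \'etale cyclic coverings $f:\tC\to C$ of degree $n$, where $C$ is a smooth complex projective curve of genus $g$. Equivalently, it parametrises pairs $(C,\langle\eta\rangle)$ with $\eta\in JC$ of order $n$. The Prym variety $P(f)$ is the identity component of the kernel of the norm $J\tC\to JC$, polarised by restricting the theta divisor of $J\tC$. This defines the Prym map
\[
\mathcal P_g[n]:\mathcal R_g[n]\longrightarrow \mathcal A:=\mathcal A_{(n-1)(g-1)}^{(1,\ldots,1,n,\ldots,n)}.
\]

\begin{intro}[{\cite[Theorem 4.1]{BS}}; Theorem \ref{thm: main} below]
If $g\geq 7$ and $n\geq 3$, then $\mathcal P_g[n]$ is generically injective.
\end{intro}

The proof in \cite{BS} has two main steps. First, the deck group is located among the automorphisms of $P(f)$ by means of the strong Torelli theorem. This singles out the multiplication map
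\[
\mu_\eta:H^0(K_C\otimes\eta)\otimes H^0(K_C\otimes\eta^{-1})\longrightarrow H^0(K_C^2)
\]
inside the codifferential of the Prym map. Second, the rank-one locus of $\mu_\eta^*$ is identified with the bicanonical curve. This step uses a lemma of Paranjape--Ramanan on rank two bundles, a theorem of Kempf on torsion divisors, the Brill--Noether theory of a general curve, and a separate study of pencils of degree five in genera $7$ and $8$.

We keep from \cite{BS} the idea of recovering $C$ as a rank locus, together with the statement of the second step, but we need none of the tools just listed. The observation is that the rank-one locus is already equal to the curve, even as a scheme, for a suitable \emph{hyperelliptic} curve. There the $g^1_2$ makes the verification direct, and equality of schemes passes to the general curve. The first step can then be omitted altogether: the whole differential of the Prym map has rank $n-1$ along the bicanonical curve and rank at least $n$ elsewhere, and its kernels along the curve determine $\langle\eta\rangle$. Beyond textbook facts, we use only the irreducibility of the moduli space of curves with level structure and the formula for the differential.

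Several ingredients have precedents. Specialisation to a hyperelliptic curve with a torsion point off the theta divisor was used for a different syzygy problem in \cite[Theorems 0.3 and 2.3]{CEFS}. Equations of a curve given by the minors of a multiplication map are studied in \cite{EKS}, for factors of degree larger than $2g$; ours have degree $2g-2$. When the curve is already known, the way we recover a flat bundle from the derivative of the period map is that of \cite[Theorem 6.2]{LLS}. The final passage from infinitesimal data to generic injectivity is the standard one of \cite{Donagi}, also followed in \cite{BS}. No result of these papers is assumed below.

Section 2 records the two facts that we quote. In Section 3 we determine the rank-one locus, first for one hyperelliptic curve and then for a general curve. Section 4 contains the count of ranks and the proof of the theorem.

\section{Preliminaries}

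We work over $\mathbb C$. The word \emph{general} refers to a dense Zariski open set, projective spaces parametrise lines, and $\alpha^k$ stands for $\alpha^{\otimes k}$.

For $m\geq 3$, smooth curves $C$ of genus $g\geq 2$ with a symplectic isomorphism $(\mathbb Z/m)^{2g}\simeq JC[m]$ have a fine moduli space $\mathcal M_g(m)$, which is smooth and irreducible \cite[\S5]{DM}. The symplectic group acts transitively on the elements of order $m$ in $(\mathbb Z/m)^{2g}$. Hence, if one such element $e$ is fixed, every pair $(C,\alpha)$ with $\alpha\in JC$ of order $m$ arises from a point of $\mathcal M_g(m)$, with $\alpha$ the image of $e$. In particular, $\mathcal R_g[n]$ is irreducible of dimension $3g-3$.

\subsection{The differential of the Prym map}

For a covering $f$ given by $(C,\langle\eta\rangle)$, put
\[
E_f=\bigoplus_{i=1}^{n-1}K_C\otimes\eta^i,\qquad
H_f=H^0(P(f),\Omega^1_{P(f)})=H^0(E_f)=\bigoplus_{i=1}^{n-1}H^0(K_C\otimes\eta^i),
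\]
and write $s=(s_1,\ldots,s_{n-1})$ for $s\in H_f$. Deforming $f$ is the same as deforming $C$, so the first order deformations of $f$ form the space $H^1(T_C)=H^0(K_C^2)^*$.

We have $\mathcal A=\mathfrak H/\Gamma$, where $\mathfrak H$ is the Siegel space and $\Gamma$ is a countable group acting properly discontinuously. On the local universal deformation space of $f$, the Prym map lifts to a period map with values in $\mathfrak H$. The tangent space of $\mathfrak H$ at the image of $f$ is canonically the space $\Sym^2H_f^*$ of symmetric bilinear forms on $H_f$. The following is the dual form of \cite[Proposition 4.1]{LO}.

\begin{prop}\label{prop: differential}
Up to a non-zero constant, the differential of the period map at $f$ sends $\xi\in H^0(K_C^2)^*$ to the form
\[
q_\xi(s,t)=\sum_{i=1}^{n-1}\xi(s_it_{n-i}),\qquad s,t\in H_f.
\]
\end{prop}

For a non-trivial $\alpha\in JC$, let $\mu_\alpha^*(\xi)$ be the bilinear form $(v,w)\mapsto\xi(vw)$ on $H^0(K_C\otimes\alpha)\times H^0(K_C\otimes\alpha^{-1})$. Since $q_\xi$ pairs the $i$-th summand of $H_f$ only with the $(n-i)$-th,
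\begin{equation}\label{eq: ranks}
\rk q_\xi=\sum_{i=1}^{n-1}\rk\mu^*_{\eta^i}(\xi).
\end{equation}

\section{Schiffer variations and the rank-one locus}

Let $C$ be a smooth curve of genus $g\geq 3$, possibly hyperelliptic, and let $Q=H^0(K_C^2)$. As $K_C^2$ is very ample, we regard $C$ as a subscheme of $\PP(Q^*)$. A point $p\in C$ is then represented by the evaluation $\xi_p\in Q^*$ at $p$, which is defined up to a scalar and is called a \emph{Schiffer variation}. For a non-trivial $\alpha\in JC$ we set
\[
L=K_C\otimes\alpha,\qquad M=K_C\otimes\alpha^{-1},\qquad V=H^0(L),\qquad W=H^0(M).
\]

\begin{defn}
The \emph{rank-one locus} $Z_\alpha\subset\PP(Q^*)$ is the subscheme defined by the equations
\begin{equation}\label{eq: minors}
\xi(vw)\,\xi(v'w')=\xi(vw')\,\xi(v'w),\qquad v,v'\in V,\quad w,w'\in W.
\end{equation}
\end{defn}

Its points are the classes $[\xi]$ with $\rk\mu_\alpha^*(\xi)\leq1$. Evaluations satisfy \eqref{eq: minors}, so $C\subset Z_\alpha$. We shall prove equality for a general curve by exhibiting one example. For a double covering $\pi:C\to\PP^1$ we write $A=\pi^*\cO(1)$.

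\begin{lem}\label{lem: example}
Let $g\geq7$ and $m\geq 3$. There are a smooth hyperelliptic curve $C$ of genus $g$ and a line bundle $\alpha\in JC$ of order $m$ such that
\begin{equation}\label{eq: vanishing}
H^0(\alpha^k\otimes A^3)=0\qquad\text{for all }k\not\equiv0\pmod m.
\end{equation}
\end{lem}

\begin{proof}
Choose a polynomial $F(x)$ of degree $g+1$ with simple roots, four of them in $|x|<1$ and the other $g-3\geq4$ in $|x|>2$. For $\varepsilon$ in a small disc, consider the flat proper family of double coverings of $\PP^1$
\[
C_\varepsilon:\quad y^2=F(x)^2-\varepsilon.
\]
For $\varepsilon\neq0$ the curve $C_\varepsilon$ is smooth of genus $g$, while $C_0$ consists of two copies $y=\pm F(x)$ of $\PP^1$ meeting over the roots of $F$. Over the annulus $1<|x|<2$ the family splits into two disjoint sheets $y=\pm F\sqrt{1-\varepsilon/F^2}$. Glue the trivial line bundles on the open sets $|x|<2$ and $1<|x|\leq\infty$ of the total space, using the constant $1$ on the sheet $+$ and a primitive $m$-th root of unity $\zeta$ on the sheet $-$. We obtain a family of line bundles $\alpha_\varepsilon$ with $\alpha_\varepsilon^m$ trivial.

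Let $0<k<m$. On the two components of $C_0$, a section of $\alpha_0^k\otimes A^3$ is given by polynomials $(u_+,u_-)$ of degree at most $3$ in the inner trivialisation, and by $(u_+,\zeta^ku_-)$ in the outer one. The values must agree at the nodes. So $u_+-u_-$ vanishes at the inner roots of $F$, and $u_+-\zeta^ku_-$ vanishes at the outer roots. Each has at least four zeros and is therefore zero, whence $u_+=u_-=0$. By semicontinuity, \eqref{eq: vanishing} holds on $C_\varepsilon$ for small $\varepsilon\neq 0$. In particular $\alpha_\varepsilon^k$ is non-trivial for $0<k<m$, so $\alpha_\varepsilon$ has order $m$.
\end{proof}

In the next two lemmas $(C,\alpha)$ is a pair as in Lemma \ref{lem: example}; recall that $K_C=A^{g-1}$. For a line bundle $N$ we put $N'=N\otimes A^{-1}$, and we denote by $V',W',Q'$ the spaces of sections of $L',M',(K_C^2)'$. A dot denotes the span of all products.

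\begin{lem}\label{lem: products}
For $N\in\{L,M,K_C^2\}$ we have $H^1(N')=0$ and $H^0(A)\cdot H^0(N')=H^0(N)$. Moreover, $V'\cdot W=Q'$, and consequently $V\cdot W=Q$.
\end{lem}

\begin{proof}
We have $H^1(N\otimes A^{-3})=0$, by \eqref{eq: vanishing} and Serre duality for $L$ and $M$, and by degree for $K_C^2$. Thus $\pi_*N$ is a sum of two line bundles of degree at least $2$ on $\PP^1$, which gives the first sentence.

The bundle $\pi_*L'$ has degree $\chi(L')-2=g-5$. Taking determinants, we see that the kernel of the surjection $\pi^*\pi_*L'\to L'$ is $\alpha^{-1}\otimes A^{-3}$. Tensoring with $M$ gives
\[
0\longrightarrow K_C\otimes\alpha^{-2}\otimes A^{-3}\longrightarrow(\pi^*\pi_*L')\otimes M\longrightarrow (K_C^2)'\longrightarrow0.
\]
The first term has no $H^1$, by \eqref{eq: vanishing} with $k=2$; here we use $m\geq3$. By the projection formula, $H^0(\pi_*L'\otimes\pi_*M)\to Q'$ is therefore onto. So is $V'\otimes W\to H^0(\pi_*L'\otimes\pi_*M)$, because both factors are sums of line bundles of non-negative degree on $\PP^1$. Hence $V'\cdot W=Q'$, and multiplying by $H^0(A)$ we get $V\cdot W=Q$.
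\end{proof}

\begin{lem}\label{lem: hyperelliptic}
For the pair $(C,\alpha)$ we have $Z_\alpha=C$ as schemes.
\end{lem}

\begin{proof}
We show that a point of $Z_\alpha$ lies on the line spanned by a divisor $D$ of the $g^1_2$, and then that it is a point of $D$. To obtain equality of schemes, we do this with coefficients in the local ring $R$ of $Z_\alpha$ at an arbitrary closed point. A subscript $R$ denotes extension of scalars.

The morphism $\Spec R\to\PP(Q^*)$ is given by a surjective $R$-linear form $\xi:Q_R\to R$ satisfying \eqref{eq: minors}, and we must prove that it factors through $C$. Since $V\cdot W=Q$ and $R$ is local, $\xi(v_0w_0)$ is a unit for some $v_0\in V$ and $w_0\in W$. Rescale $\xi$ so that $\xi(v_0w_0)=1$, and put $\varphi(v)=\xi(vw_0)$ and $\psi(w)=\xi(v_0w)$. Then \eqref{eq: minors} gives
\begin{equation}\label{eq: factor}
\xi(vw)=\varphi(v)\psi(w),\qquad v\in V_R,\quad w\in W_R.
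\end{equation}

\emph{Step 1: the divisor.} As $H^0(A)\cdot W'=W$ and $\psi(w_0)=1$, there are $x_0\in H^0(A)$ and $b\in W'$ such that $\psi(x_0b)$ is a unit. Complete $x_0$ to a basis $x_0,x_1$ of $H^0(A)$, and choose $\lambda\in R$ so that $\ell=x_1-\lambda x_0$ satisfies $\psi(\ell b)=0$. For every $a\in V'$,
\[
\varphi(\ell a)\psi(x_0b)=\xi(\ell x_0ab)=\varphi(x_0a)\psi(\ell b)=0.
\]
So $\varphi$ vanishes on $\ell V'_R$. By \eqref{eq: factor} and $V'\cdot W=Q'$, the form $\xi$ vanishes on $\ell Q'_R$, and then $\psi$ vanishes on $\ell W'_R$ by its definition.

Let $D\subset C_R$ be the divisor of $\ell$. It is the fibre of $\pi$ over an $R$-point of $\PP^1$, so $D=\Spec B$ for a finite $R$-algebra $B$. For $N\in\{L,M,K_C^2\}$, the vanishing of $H^1(N')$ gives
\[
H^0(N|_D)=H^0(N)_R/\ell H^0(N')_R.
\]
Thus $\varphi,\psi,\xi$ descend to $R$-linear forms on the $B$-modules $H^0(L|_D)$, $H^0(M|_D)$, $H^0(K_C^2|_D)$, and they still satisfy \eqref{eq: factor}.

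\emph{Step 2: the point.} Define $\rho:B\to R$ by $\rho(h)=\xi(hv_0w_0)$. For $h\in B$ and $v\in H^0(L|_D)$,
\[
\varphi(hv)=\xi(v\cdot hw_0)=\varphi(v)\psi(hw_0)=\rho(h)\varphi(v).
\]
The products $vw$ span $H^0(K_C^2|_D)$, so by \eqref{eq: factor}
\begin{equation}\label{eq: eigen}
\xi(h\omega)=\rho(h)\xi(\omega),\qquad h\in B,\quad\omega\in H^0(K_C^2|_D).
\end{equation}
Taking $\omega=h'v_0w_0$ gives $\rho(hh')=\rho(h)\rho(h')$, and $\rho(1)=1$. Hence $\rho$ is a homomorphism of $R$-algebras, and it defines a point $p:\Spec R\to D\to C$. By \eqref{eq: eigen}, the surjection $\xi$ factors through $H^0(K_C^2|_D)\otimes_BR=p^*K_C^2\simeq R$. So $\xi$ is the evaluation at $p$ up to a unit, as required.
\end{proof}

We can now prove a scheme-theoretic form of \cite[Theorem 3.5]{BS}.

\begin{thm}\label{thm: rank one}
Fix $g\geq7$ and $m\geq3$. If $C$ is a general curve of genus $g$, then $Z_\alpha=C$ for every $\alpha\in JC$ of order $m$.
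\end{thm}

\begin{proof}
Let $S$ be the universal curve over $\mathcal M_g(m)$. It is irreducible and carries a family of curves $\mathcal C\to S$ with a section. Thanks to the section, each $e\in(\mathbb Z/m)^{2g}$ of order $m$ gives a line bundle on $\mathcal C$, and by Section 2 the pair of Lemma \ref{lem: example} occurs as a fibre. As $L,M,K_C^2$ have no $H^1$, the spaces $V,W,Q$ form vector bundles over $S$. So \eqref{eq: minors} defines a projective $S$-scheme $\mathcal Z\supset\mathcal C$ whose fibres are the rank-one loci.

Let $\mathcal I\subset\cO_{\mathcal Z}$ be the ideal of $\mathcal C$. Since $\mathcal C$ is flat over $S$, the restriction of $\mathcal I$ to a fibre $\mathcal Z_s$ is the ideal of $\mathcal C_s$. By Nakayama's lemma, $\mathcal Z_s=\mathcal C_s$ exactly when $s$ is outside the image of the support of $\mathcal I$. This image is closed, and it is not all of $S$ by Lemma \ref{lem: hyperelliptic}. There are only finitely many $e$, so the theorem follows.
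\end{proof}

\section{Generic injectivity by a count of ranks}

Fix $g\geq7$ and $n\geq3$. Let $U\subset\mathcal R_g[n]$ be a dense open set over which the base curve has no non-trivial automorphisms and satisfies the conclusion of Theorem \ref{thm: rank one} for every divisor $m\geq3$ of $n$. Then $U$ is smooth, and near each of its points it is the universal deformation space of the corresponding covering.

\begin{prop}\label{prop: ranks}
Let $f\in U$ and $0\neq\xi\in H^0(K_C^2)^*$.
\begin{enumerate}
\item[(a)] If $\xi$ is not a Schiffer variation, then $\rk q_\xi\geq n$.
\item[(b)] If $\xi=\xi_p$, then the evaluation $H_f\to E_f|_p$ is surjective with kernel $\Ker q_\xi$. In particular, $\rk q_\xi=n-1$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) If $0<i<n$ and $2i\neq n$, then $\eta^i$ has order at least $3$, so by Theorem \ref{thm: rank one} it contributes at least $2$ to the sum \eqref{eq: ranks}. Since $n\geq3$, there are at least $n/2$ such indices.

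(b) The form $q_{\xi_p}$ is the pullback under evaluation of the non-degenerate form $\sum s_it_{n-i}$ on $E_f|_p$. So it is enough to show that $p$ is not a base point of $K_C\otimes\alpha$ for any non-trivial $\alpha\in\langle\eta\rangle$. Suppose that it is. If $\alpha$ has order $2$, then Riemann--Roch gives $\alpha=\cO_C(p-p')$ with $p'\neq p$, so $C$ is hyperelliptic, contrary to the choice of $U$. If $\alpha$ has order at least $3$, then, as $\mu_\alpha^*(\xi_p)=0$, the line joining $p$ to any other point of $C$ lies in $Z_\alpha=C$, which is absurd.
\end{proof}

\begin{thm}\label{thm: main}
For $g\geq7$ and $n\geq3$, the fibre of $\mathcal P_g[n]$ over a general point of its image is a single point.
\end{thm}

\begin{proof}
For $f\in U$, let $T_f\subset\Sym^2H_f^*$ be the space of the forms $q_\xi$. We first recover $f$ from the vector space $H_f$ and the subspace $T_f$ alone. By Proposition \ref{prop: ranks}, the map $\xi\mapsto q_\xi$ is injective and identifies $C$ with the reduced locus
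\[
\{[q]\in\PP(T_f):\ \rk q\leq n-1\}.
\]
By part (b), the kernels of these forms make up a subbundle of $H_f\otimes\cO_C$ with quotient $E_f$. A non-zero map between line bundles of the same degree is an isomorphism, so
\[
\langle\eta\rangle\setminus\{\cO_C\}=\{\beta\in JC:\ \Hom(K_C\otimes\beta,E_f)\neq0\}.
\]
Thus two coverings in $U$ with isomorphic pairs $(H_f,T_f)$ are isomorphic.

By Proposition \ref{prop: differential} and the injectivity of $\xi\mapsto q_\xi$, the local period maps on $U$ are immersions. Hence the closure $Y$ of the image of $\mathcal P_g[n]$ has dimension $3g-3$, while the complement of $U$ has smaller dimension. By generic smoothness, there is a smooth dense open set $Y^\circ\subset Y$ whose preimage lies in $U$ and is \'etale over $Y^\circ$.

Let $f_1,f_2$ lie over $y\in Y^\circ$. A small ball $\Delta\subset Y^\circ$ around $y$ lifts isomorphically to a neighbourhood of each $f_j$. This gives two period maps $\tau_1,\tau_2:\Delta\to\mathfrak H$, both lifting the inclusion $\Delta\subset\mathfrak H/\Gamma$. The countably many closed analytic subsets $\{\tau_2=\gamma\tau_1\}$, $\gamma\in\Gamma$, cover $\Delta$, so one of them equals $\Delta$. The corresponding $\gamma$ gives a polarised isomorphism $P(f_1)\simeq P(f_2)$ which carries the image of $d_y\tau_1$ to the image of $d_y\tau_2$. These images are $T_{f_1}$ and $T_{f_2}$. Therefore $(H_{f_1},T_{f_1})\simeq(H_{f_2},T_{f_2})$, and $f_1\simeq f_2$.
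\end{proof}

\subsection*{Open questions}

The bound $g\geq7$ comes from Lemma \ref{lem: example}, where it is sharp because $\chi(\alpha^k\otimes A^3)=7-g$. For $g\leq5$ the rank-one locus of a single $\mu_\alpha^*$ is larger than the curve, see \cite[Remark 3.7]{BS}. However, the proof of Theorem \ref{thm: main} needs only Proposition \ref{prop: ranks}, which concerns the sum of all the ranks in \eqref{eq: ranks}. For which $n$ does that proposition hold for a general covering when $3\leq g\leq6$?

\subsection*{AI disclosure}

This note, including its proofs, was produced by Claude, an AI model.

\begin{thebibliography}{CEFS13}

\bibitem[BNOS25]{BNOS}
P.~Bor\'owka, J.~C.~Naranjo, A.~Ortega and A.~Shatsila, \emph{Finiteness and injectivity of Prym maps for cyclic coverings}, arXiv:2510.01330.

\bibitem[BS26]{BS}
P.~Bor\'owka and A.~Shatsila, \emph{Generic Prym-Torelli theorem for cyclic coverings}, arXiv:2611.40838.

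\bibitem[CEFS13]{CEFS}
A.~Chiodo, D.~Eisenbud, G.~Farkas and F.-O.~Schreyer, \emph{Syzygies of torsion bundles and the geometry of the level $\ell$ modular variety over $\overline{\mathcal M}_g$}, Invent. Math. \textbf{194} (2013), 73--118.

\bibitem[Deb89]{Debarre}
O.~Debarre, \emph{Sur le probl\`eme de Torelli pour les vari\'et\'es de Prym}, Amer. J. Math. \textbf{111} (1989), 111--134.

\bibitem[DM69]{DM}
P.~Deligne and D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

\bibitem[Don83]{Donagi}
R.~Donagi, \emph{Generic Torelli for projective hypersurfaces}, Compositio Math. \textbf{50} (1983), 325--353.

\bibitem[EKS88]{EKS}
D.~Eisenbud, J.~Koh and M.~Stillman, \emph{Determinantal equations for curves of high degree}, Amer. J. Math. \textbf{110} (1988), 513--539.

\bibitem[FS82]{FS}
R.~Friedman and R.~Smith, \emph{The generic Torelli theorem for the Prym map}, Invent. Math. \textbf{67} (1982), 473--490.

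\bibitem[Kan83]{Kanev}
V.~Kanev, \emph{The global Torelli theorem for Prym varieties at a generic point}, Math. USSR-Izv. \textbf{20} (1983), 235--258.

\bibitem[LLS24]{LLS}
A.~Landesman, D.~Litt and W.~Sawin, \emph{Big monodromy for higher Prym representations}, arXiv:2401.13906.

\bibitem[LO11]{LO}
H.~Lange and A.~Ortega, \emph{Prym varieties of cyclic coverings}, Geom. Dedicata \textbf{150} (2011), 391--403.

\bibitem[MP12]{MP}
V.~O.~Marcucci and G.~P.~Pirola, \emph{Generic Torelli theorem for Prym varieties of ramified coverings}, Compos. Math. \textbf{148} (2012), 1147--1170.

\bibitem[Sha26]{Shatsila}
A.~Shatsila, \emph{Theta-duality and Prym-Torelli for cyclic covers of hyperelliptic curves}, arXiv:2609.14135.

\end{thebibliography}

\end{document}
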